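\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,slashed}
\usepackage[margin=2.6cm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\ub}{\underline{u}}
\newcommand{\Hb}{\underline{H}}
\newcommand{\chib}{\underline{\chi}}
\newcommand{\gs}{\slashed{g}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\Sp}{\mathbb{S}^2}

\title{The Einstein--Vlasov system with unfocused large data:\\ semi-global existence and a sharp trapped surface criterion}
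\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study large characteristic data of short pulse type for the Einstein--Vlasov system without symmetry. Athanasiou, Mondal and Yau proved semi-global existence and trapped surface formation for massless particles that move almost radially, under a lower bound on the flux in every direction. We remove these three restrictions. For a pulse of unit width and size $a$, with particles of any mass and a momentum support that only has to avoid the outgoing radial direction, we construct the solution down to radius $Ca^{2/3}$, and down to $Ca^{1/2}$ if the velocity distribution is smooth on a larger scale. We then show that, up to an error $O(a^{-1/8})$, the resulting slab contains a trapped surface at radius $\gtrsim a$ if and only if an explicit semilinear elliptic inequality on the sphere has a solution. In particular, a lower bound on the total flux suffices for impact parameters up to $ca^{1/2}$, and this range is optimal.
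\end{abstract}

\noindent\textit{MSC2020: 35Q83, 83C05, 83C57, 83C75.}

\tableofcontents

\section{Introduction}

Let $(\mathcal M,g)$ be a $(3+1)$-dimensional spacetime and fix $m\ge0$. A collisionless gas is described by a function $f\geq 0$ on the mass shell of future-directed momenta with $g^{-1}(p,p)=-m^2$. The Einstein--Vlasov system is
\begin{equation}\label{EV}
\Ric(g)=\tilde T:=T-\tfrac12(\tr T)g,\qquad T_{\mu\nu}=\int f\,p_\mu p_\nu\,d\mathrm{vol},\qquad X(f)=0,
\end{equation}
where $X$ is the geodesic spray and $d\mathrm{vol}=2\delta(g^{-1}(p,p)+m^2)|\det g|^{-1/2}d^4p$. We use the normalizations of \cite{AMY}. Thus the Minkowski metric is $-4\,du\,d\ub+(\ub-u)^2\gamma$, with $\gamma$ the metric of the unit sphere, and $H_u$, $\Hb_{\ub}$ are the outgoing and incoming cones. A closed spacelike surface is \emph{trapped} if both of its future null expansions are everywhere negative.

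\subsection{Historical background}

Trapped surfaces are the hypothesis of Penrose's incompleteness theorem \cite{P}. Christodoulou \cite{C} showed that they form dynamically in vacuum. His short pulse method was simplified and extended by Klainerman--Rodnianski \cite{KR}, An--Luk \cite{AL} and An \cite{An}. Klainerman, Luk and Rodnianski \cite{KLR} dispensed with the lower bound in every direction by deforming the spheres inside an incoming cone, which leads to an elliptic inequality on $\Sp$. The associated marginally trapped surfaces, and comparison principles for them, were studied by An--Han \cite{AnHan} and An--He \cite{AnHe}. Recently Carruth \cite{Ca} observed that a boost and a rescaling turn the vacuum short pulse problem on a finite region into a small data problem.

\subsection{The Einstein--Vlasov system}

For collisionless matter, black hole formation is known in spherical symmetry \cite{AKR}. Without symmetry, the double null gauge was used by Taylor \cite{T} near Minkowski space, and by Shen, Song and Wan \cite{SSW} for local solutions with a weak null singularity. Shiromizu, Izumi and Yoshida \cite{SIY} give a flux criterion for general matter, conditional on existence and on a hierarchy of bounds.

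The closest result to ours is the main theorem of Athanasiou, Mondal and Yau \cite{AMY}. They take Minkowskian data on $\Hb_0$ and data of size $a\gg1$ on $H_{u_\infty}\cap\{0\le\ub\le1\}$. The particles are massless and obey the focusing condition $|u_\infty|^2p^4\lesssim p^3$, so that their impact parameters are $O(1)$. The solution is constructed for $u\le-a/4$, and it contains a trapped sphere if
\begin{equation}\label{oldflux}
\int_0^1|u_\infty|^2\big(|\hat\chi|^2+T_{44}\big)\,d\ub\ge a\quad\text{in every direction.}
\end{equation}

\subsection{Main Theorem}

We first describe the data. The cone $\Hb_0$ is Minkowskian and carries no matter. Put $r_\infty=|u_\infty|$, and let $v\in[0,1]$ be an affine parameter on $H=H_{u_\infty}$. We parametrize the mass shell over $H$ by $s\in\mathbb R$ and $\ell\in T^*_\theta\Sp$, where
\[
p(\partial_v)=-e^s,\qquad p|_{T\Sp}=e^s\ell .
\]
For an almost radial massless particle, $2|\ell|$ is the impact parameter. The free data are a $\gamma$-symmetric trace-free endomorphism field $\psi(v,\theta)$ and a function $F_0(v,\theta,\ell,s)\ge0$. Both are assumed to be smooth when extended by zero to $v<0$. They determine
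\begin{equation}\label{data}
\gs|_H=(r_\infty+v)^2\Phi^2\,\gamma(e^{\psi/r_\infty}\cdot,\cdot),\qquad f|_H=e^{-4s}F_0,
\end{equation}
where $\Phi$ solves the Raychaudhuri equation \eqref{Phi} below.

Given $\sigma\ge1$, let $\sigma_j=2^j\sigma$. For $i\in\mathbb Z$ and $j\ge0$, let $\mathcal K_{ij}$ be the set of $(v,\theta,q,s)$ with $0\le v\le1$, $|s-i|\le1$ and $|q|\le2$, and also $|q|\ge\frac12$ if $j\ge1$. Define
\[
\|F_0\|_{N,\sigma}=\sum_{i,j}\sigma_j^2\,\big\|F_0(v,\theta,\sigma_jq,s)\big\|_{C^N(\mathcal K_{ij})}.
\]
This measures the flux $\int F_0\,d\ell\,ds$ together with $N$ derivatives $\partial_v,\nabla,\partial_s,(\sigma+|\ell|)\partial_\ell$. Here and below $\nabla$ and $\Delta$ refer to $\gamma$.

A free particle that moves from radius $r_\infty$ to radius $r$ drifts in $v$ by approximately
\[
\dd(r,\ell,s)=|\ell|^2\big(r^{-1}-r_\infty^{-1}\big)+m^2e^{-2s}(r_\infty-r).
\]
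We define the \emph{retained flux}, which counts only the particles that are still in the slab, and an elliptic operator on $\Sp$:
\begin{gather}
\F(r,\theta)=\frac14\int_0^1|\partial_v\psi|^2dv+\int_{\{v+\dd(r,\ell,s)\le1\}}F_0\,dv\,d\ell\,ds,\label{F}\\
\Q[\varphi]=\Delta\varphi-1+\tfrac12e^{-\varphi}\F(e^\varphi,\theta).\notag
\end{gather}
The function $\F$ is nondecreasing in $r$. Under the assumptions below, $\F(r_\infty,\theta)$ equals the left side of \eqref{oldflux} up to $O(a^{1/2})$.

\begin{theorem}[Semi-global existence and trapping criterion]\label{main}
There is an absolute integer $N$ such that for every $\mathcal I\ge1$ there are $C_0,a_0$ with the following property. Let
\[
m\ge0,\qquad a\ge a_0,\qquad 1\le\sigma\le a^{1/4},\qquad r_\infty\ge C_0a,\qquad b:=(C_0a/\sigma)^{2/3},
\]
and suppose that
\begin{enumerate}
\item[(i)] $\|\psi\|_{C^N}\le\mathcal Ia^{1/2}$;
\item[(ii)] $\|F_0\|_{N,\sigma}\le\mathcal Ia$, and $\|F_0\|_{N',\sigma}<\infty$ for every $N'$;
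\item[(iii)] $r_\infty^{-2}|\ell|^2+m^2e^{-2s}\le\mathcal I$ on $\supp F_0$.
\end{enumerate}

\noindent\textbf{(a) Semi-global existence.} The system \eqref{EV} has a smooth solution with these data, unique up to isometry, on the double null region
\[
\mathcal D=\{u_\infty\le u\le-b,\ 0\le\ub\le1\}.
\]
All Ricci coefficients and curvature components are bounded by $C(\mathcal I)a^{1/2}/|u|$, and $\tr\chi>0$ on $H_{u_\infty}$.

\smallskip
For every $K\ge1$ there is $C_K=C(\mathcal I,K)$ such that the following hold for $a\ge a_0(\mathcal I,K)$, with $\eta=C_Ka^{-1/8}$.

\smallskip
\noindent\textbf{(b) Sufficiency.} If a smooth $\varphi$ with $a/K\le e^\varphi\le r_\infty$ satisfies $\Q[\varphi]\ge\eta$, then $\Hb_1\cap\mathcal D\cap\{|u|\ge a/2K\}$ contains a trapped sphere.

\smallskip
\noindent\textbf{(c) Necessity.} If $\mathcal D\cap\{|u|\ge a/K\}$ contains a closed trapped surface, of any shape or topology, then a smooth $\varphi$ with $a/C_K\le e^\varphi\le r_\infty$ satisfies $\Q[\varphi]\ge-\eta$.
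\end{theorem}

\begin{corollary}\label{cor}
There are $c,C>0$, depending only on $\mathcal I$, such that the following hold under the assumptions of Theorem \ref{main}, for $a$ large.
\begin{enumerate}
\item If $|\ell|^2\le ca$ and $m^2e^{-2s}\le c/r_\infty$ on $\supp F_0$, and the spherical \emph{average} of $\F(r_\infty,\cdot)$ is at least $a/\mathcal I$, then $\mathcal D$ contains a trapped sphere.
\item If $\psi=0$, and at each point of $\supp F_0$ either $|\ell|^2\ge Ca$ or $m^2e^{-2s}\ge2/r_\infty$, then $\mathcal D\cap\{|u|\ge a/K\}$ contains no closed trapped surface.
\item Suppose that $\F$ is independent of $\theta$. A trapped sphere forms if $\F(r)\ge2(1+\eta)r$ for some $r\in[a/K,r_\infty]$. There is no closed trapped surface in $\mathcal D\cap\{|u|\ge a/K\}$ if $\F(r)<2(1-\eta)r$ for all $r\in[a/C_K,r_\infty]$.
\end{enumerate}
\end{corollary}

\begin{remark}
Condition (iii) says $p^4\lesssim p^3$ on $H$. It only keeps the particles away from the direction of the generators of $H$, and it allows, for example, a massive gas at rest. The seed data of \cite[\S4]{AMY} correspond to $m=0$, $\sigma=1$ and $|\ell|\lesssim1$. For them, the existence region grows from $|u|\ge a/4$ to $|u|\ge Ca^{2/3}$, and \eqref{oldflux} is needed only on average. Part 2 of the corollary includes data that satisfy \eqref{oldflux}, so the ranges of $\ell$ and $m$ in part 1 are optimal up to constants.
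\end{remark}

\begin{remark}
The theorem has the following limits. We need uniform bounds on $N$ derivatives of $F_0$, whereas \cite{AMY} asks for three. The radius $Ca^{1/2}$, which is the scale attained in vacuum in \cite{AL}, is reached only for $\sigma\simeq a^{1/4}$. We do not know whether it can be reached for $\sigma=1$. Finally, (c) says nothing about surfaces that leave the slab or that reach $|u|\ll a$.
\end{remark}

\subsection{Summary of the method}

The proof does not use the estimates of \cite{AMY}.

\smallskip\noindent\textbf{A boost that depends on the radius.} We work in a rescaled null frame in which the metric is a small perturbation of a fixed one. The idea of boosting is that of \cite{Ca}, and it is implicit in the norms of \cite{An}. Our boost varies with $r$ in such a way that \emph{every particle that has not yet left the slab has bounded velocity}. This replaces the focusing condition.

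\smallskip\noindent\textbf{A damped wave gauge.} In wave gauge, different components of the metric grow at different rates in this frame. We remove the difference by changing the gauge condition and adding constraint damping, as Hintz--Vasy \cite{HV} and Hintz \cite{H} do at future null infinity. One weighted energy estimate then suffices, uniformly in $u_\infty$. The characteristic problem is reduced to a Cauchy problem following Rendall \cite{Re}.

\smallskip\noindent\textbf{The criterion.} We apply the Raychaudhuri equation on the outgoing null hypersurface issuing from an arbitrary section $r=e^\varphi$ of $\Hb_0$. When $\F$ is independent of $r$, $\Q$ is the operator of \cite{KLR,AnHan}. The dependence on $r$ destroys its monotonicity. To prove necessity we move a barrier inwards by monotone iteration, a discrete analogue of the flow used in \cite{RS}.

\section{Basic setup}

Implicit constants depend only on $\mathcal I$. We choose a large constant $A_0=A_0(\mathcal I)$, then $C_0$ large in terms of $\mathcal I$ and $A_0$, and then $a_0$. Put $\varepsilon=a^{1/2}/b$ and $\delta=a/r_\infty^2$. Then
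\begin{equation}\label{param}
\varepsilon\le C_0^{-2/3},\qquad\sigma^2\le b\le a,\qquad b^{3/2}\le r_\infty,\qquad a\sigma^{-1}b^{-3/2}=C_0^{-1}.
\end{equation}
Using Seeley's linear extension operator \cite{Se} in the variable $v$, we extend $\psi$ and $F_0$ to $v\le3$. This preserves (i)--(iii) up to constants. The extension of $F_0$ may change sign, which plays no role in the construction.

\subsection{The boosted frame}

We use coordinates $(r,v,\theta)$, in which the Minkowski metric is $4\,dr\,dv+(r+v)^2\gamma$ and $H=\{r=r_\infty\}$. Set $R=r_\infty+1$ and
\[
U=\frac1r-\frac1R,\qquad\tau=\log U,\qquad\nu=U^{1/2},\qquad z=rU\in(0,1),\qquad\lambda=r^2U .
\]
Then $\partial_\tau=-\lambda\partial_r$, and
\[
\partial_\tau\log r=-z,\qquad\partial_\tau z=z(1-z),\qquad\varpi:=\partial_\tau\log\lambda=1-2z .
\]
We solve the equations on the compact set
\[
\Omega=\{\tau\ge\tau_\infty,\ v\ge-1,\ v+(bU)^{1/4}\le3\}\times\Sp,\qquad\tau_\infty=\tau|_H .
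\]
On $\Omega$ we have $bU\lesssim1$, $r\gtrsim b$ and $\lambda\ge\frac12$. Since $r^{-1}=U+R^{-1}$ and $U|_H\simeq r_\infty^{-2}$, \eqref{param} gives
\begin{equation}\label{int}
\int\frac{d\tau}r\lesssim b^{-1},\qquad\|U^{-1/4}r^{-1}\|_{L^2(d\tau)}\lesssim b^{-3/4},\qquad\|U^{1/4}\|_{L^2(d\tau)}\lesssim b^{-1/4}.
\end{equation}

Let $\hat e_A$ be a $\gamma$-orthonormal frame. \emph{All components are taken in the frame}
\[
E_3=\partial_\tau,\qquad E_4=\partial_v,\qquad E_A=\nu\hat e_A,
\]
and a metric $g$ is represented by $G=\lambda^{-1}g$. The reference metric $\bar g=4\,dr\,dv+r^2\gamma$ has $\bar G_{34}=-2$, $\bar G_{AB}=\delta_{AB}$, and all other components zero. Its connection coefficients in this frame are bounded with all derivatives. We differentiate components by
\[
E\in\{\partial_\tau,\partial_v,\nu\nabla\},\qquad Z\in\{\partial_\tau,\partial_v,\nabla\}.
\]
For a quantity built from the data, $O(y)$ means that its $Z$-derivatives up to a fixed order are $\lesssim y$. Only a bounded number of derivatives of the data is used, and this number is $N$.

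\subsection{Coordinates on the mass shell}

Write the momentum as $p=e^s\pi$, with $(\pi_3,\pi_4,\pi_A)=(-\hh,-1,w_A)$ and $w=\nu\ell$. Put $\mu=m^2e^{-2s}\lambda$. The mass shell relation is $G^{-1}(\pi,\pi)=-\mu$. For bounded $(w,\mu)$ and $G$ near $\bar G$, it determines a smooth function $\hh(G,w,\mu)$ with $\hh(\bar G,w,\mu)=|w|^2+\mu$.

With $\tau$ as time, the geodesic flow has Hamiltonian $e^s\hh$. Hence the Vlasov equation for $F=e^{4s}f$ is
\begin{equation}\label{vl}
\begin{gathered}
(\partial_\tau+Y)F=4(\partial_v\hh)F,\\
Y=(w\cdot\partial_w\hh+2\mu\partial_\mu\hh-\hh)\partial_v+\nu\,\partial_w\hh\cdot\nabla+(\partial_v\hh)\partial_s-(\nabla\hh+\ell\,\partial_v\hh)\cdot\partial_\ell .
\end{gathered}
\end{equation}
Here $\nabla$ is the horizontal derivative on $T^*\Sp$, and $\partial_v\hh$, $\nabla\hh$ differentiate only $G$. The volume density of $g$ with respect to $d\tau\,dv\,d\theta$ is $\lambda r^2|\det G|^{1/2}$, and $p^\tau=\lambda^{-1}e^sG^{3\alpha}\pi_\alpha$. Therefore
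\begin{equation}\label{Tt}
\tilde T_{\alpha\beta}=\frac1{r^2}\int\frac{\pi_\alpha\pi_\beta+\frac12\mu G_{\alpha\beta}}{|\det G|^{1/2}\,G^{3\kappa}\pi_\kappa}\,F\,d\ell\,ds .
\end{equation}
For $G=\bar G$ and $\alpha=\beta=4$ the kernel equals $1$.

\subsection{The approximate metric}

On $H$ we have $\hat\chi=\frac12e^{-\psi/r_\infty}\partial_ve^{\psi/r_\infty}$. The Raychaudhuri equation for $\varrho=(r_\infty+v)\Phi$ is
\begin{equation}\label{Phi}
\partial_v^2\varrho=-\frac12|\hat\chi|^2\varrho-\frac1{2\varrho}\int F_0\,d\ell\,ds,\qquad\Phi=1\ \text{ for }v\le0 .
\end{equation}
The right side is $O(a/r_\infty)$, so $\Phi=1+O(\delta)$. Extend $\Phi$ independently of $r$, and set
\[
g_1=4\,dr\,dv+(r+v)^2\Phi^2\gamma(e^{\psi/r}\cdot,\cdot).
\]

\begin{lemma}\label{approx}
We have $G_1-\bar G=O(a^{1/2}/r)$ and $\Ric(g_1)=O(a/r^2+a^{1/2}\nu/r)$.
\end{lemma}

\begin{proof}
The first claim is immediate. For a metric $-4\,du\,dv+\gs$, put $\chi=\frac12\gs^{-1}\partial_v\gs$ and $\chib=\frac12\gs^{-1}\partial_u\gs$, and let $\slashed K$ be the Gauss curvature of $\gs$. In coordinates,
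\begin{gather*}
\Ric_{vv}=-\partial_v\tr\chi-\tr\chi^2,\quad\Ric_{uv}=-\partial_u\tr\chi-\tr(\chi\chib),\quad\Ric_{vA}=(\operatorname{div}\chi)_A-\partial_A\tr\chi,\\
\Ric^A{}_B=\big[\slashed K+\tfrac12(\partial_u\chi+\partial_v\chib+\chib\tr\chi+\chi\tr\chib)\big]^A{}_B,
\end{gather*}
with symmetric formulas for $\Ric_{uu}$ and $\Ric_{uA}$. For $g_1$, with $u=-r$,
\[
\chi=\frac1{r+v}+\frac{\partial_v\psi}{2r}+O\Big(\frac a{r^2}\Big),\qquad\lambda\chib=-\frac\lambda{r+v}+\frac{z\psi}{2r}+O\Big(\frac a{r^2}\Big).
\]
The terms without $\psi$ cancel, as they do in Minkowski space. The terms linear in $\psi$ are trace-free, so they drop out of $\Ric_{44}$, $\Ric_{34}$ and $\Ric_{33}$. In the boosted frame each angular derivative carries a factor $\nu$. The only remaining linear terms occur in $\lambda\Ric^A{}_B$, and they add up to $(\frac14+\frac14-\frac12)z\partial_v\psi/r+O(a^{1/2}/r^2)$.
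\end{proof}

\subsection{The reduced equations}

The unknown is $k=G-G_1$. Let $\D$ be the connection of $g$, and let $W$ be the one-form dual to $g^{\alpha\beta}(\Gamma(g)-\Gamma(g_1))^\kappa_{\alpha\beta}$. Define
\[
\Upsilon=W+A-J,\qquad A_3=0,\qquad A_\alpha=\tfrac12\varpi k_{4\alpha}\quad(\alpha\ne3),
\]
where $J=O(\delta)$ is a one-form supported in $\tau\le\tau_\infty+1$, to be chosen in Section \ref{sdata}. Let $B(\Upsilon)$ be the symmetric tensor whose only nonzero components are
\[
B(\Upsilon)_{33}=\varpi\Upsilon_3,\qquad B(\Upsilon)_{3A}=\tfrac12\varpi\Upsilon_A .
\]
The reduced Einstein equation is
\begin{equation}\label{red}
\Ric(g)_{\alpha\beta}-\D_{(\alpha}\Upsilon_{\beta)}-B(\Upsilon)_{\alpha\beta}=\tilde T_{\alpha\beta}.
\end{equation}
We say that an operator is \emph{of type $\mathcal L$} if it has the form $O(1)\partial_\tau+O(1)\nu\nabla+O(1)$, with matrix coefficients. Such an operator contains no $\partial_v$.

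\begin{lemma}\label{structure}
Equation \eqref{red} has the form
\begin{equation}\label{wave}
P_Gk:=G^{\alpha\beta}E_\alpha E_\beta k+z\,\partial_vk+\mathcal Lk=\mathcal N+\mathcal S,
\end{equation}
where $\mathcal L$ is of type $\mathcal L$ and $\mathcal S=2\Ric(g_1)-2\tilde T+\mathcal J$. The term $\mathcal J=O(\delta)$ is independent of $k$ and supported in $\tau\le\tau_\infty+1$. Each term of $\mathcal N$ is the product of a smooth function of $(G,z,\nu)$, a factor $k$ or $Ek$, and a factor that is $k$, $Ek$ or $O(a^{1/2}/r)$.
\end{lemma}

\begin{proof}
Let $\D^1$ be the connection of $g_1$. By the standard wave gauge identity,
\[
\Ric(g)-\D_{(\cdot}W_{\cdot)}=\Ric(g_1)-\tfrac12g^{\alpha\beta}\D^1_\alpha\D^1_\beta(g-g_1),
\]
up to terms that are of order zero in $k$ or quadratic in $(k,Ek)$. Multiply \eqref{red} by $-2$. It remains to find the coefficient of $\partial_vk$ in the linearization at $\bar g$.

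The frame $(-\partial_r,\partial_v,r^{-1}\hat e_A)$ is $\bar g$-parallel along $\partial_r$ and $\partial_v$. On components in this frame, $\lambda\Box_{\bar g}$ therefore equals $-\partial_\tau\partial_v+z\partial_v$, plus terms that contain at most angular derivatives. The component $k_{\alpha\beta}$ is $\lambda^{n/2}$ times the corresponding component of $g-g_1$ in that frame, where $n$ is the number of indices $3$ minus the number of indices $4$. So the wave operator contributes $(z+\frac n2\varpi)\partial_vk_{\alpha\beta}$.

The terms with $\partial_v$ in $W_3$ and $W_A$ are $-\frac12\partial_vk_{33}$ and $-\frac12\partial_vk_{3A}$. Thus $2B(W)$ contributes $-\varpi\partial_vk_{33}$ and $-\frac12\varpi\partial_vk_{3A}$ to the $33$ and $3A$ equations. Likewise $2\D_{(\cdot}A_{\cdot)}$ contributes $\varpi\partial_vk_{44}$ and $\frac12\varpi\partial_vk_{4A}$ to the $44$ and $4A$ equations. These cancel $\frac n2\varpi\partial_vk_{\alpha\beta}$ in every component.
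\end{proof}

\section{Preliminary estimates}

\subsection{Bootstrap assumptions}

Define
\[
\|k\|^2=\sum_{|\alpha|\le10}\int_\Omega r^2U^{-1/2}\big(|EZ^\alpha k|^2+|Z^\alpha k|^2\big)\,d\tau\,dv\,d\theta .
\]
We consider smooth $k$ with
\begin{equation}\label{boot}
k=0\ \text{ on $H$ and for }v\le0,\qquad\|k\|\le M:=A_0ab^{-3/4}.
\end{equation}
The weight changes by a bounded factor on unit $\tau$-intervals, and $\Omega$ satisfies a uniform cone condition. Sobolev embedding gives
\begin{equation}\label{pw}
|Z^{\le7}k|\lesssim\rho:=\frac{MU^{1/4}}r=A_0\varepsilon\,(bU)^{1/4}\frac{a^{1/2}}r .
\end{equation}
We take $C_0$ so large that $A_0\varepsilon\le1$. Then $|Z^{\le7}(G-\bar G)|\lesssim a^{1/2}/r\lesssim\varepsilon$. Since $G_1^{44}=0$, we also have $|G^{44}|\lesssim\varepsilon(bU)^{1/4}$. Consequently $dv+\frac14(bU)^{1/4}d\tau$ is timelike, and \emph{the future boundary of $\Omega$ is spacelike}. The hypersurfaces $H$ and $\{v=0\}$ are null.

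\subsection{The support of $f$}

By a partition of unity, write $F_0=\sum F_{0,ij}$, where $F_{0,ij}$ is supported in the cell $(i,j)$. On that cell we use the variable $q=\ell/\sigma_j$. Let $a_{ij}=\sigma_j^2\|F_{0,ij}\|_{C^N}$, so that $\sum a_{ij}\lesssim a$, and discard the cells with $a_{ij}=0$. Let $F_{ij}$ solve the linear equation \eqref{vl} with data $F_{0,ij}$. Put
\[
y_{ij}=\sigma_j^2U+m^2e^{-2i}(R-r),\qquad\text{so that}\qquad\partial_\tau y_{ij}=\sigma_j^2U+m^2e^{-2i}\lambda\le y_{ij}.
\]
By (iii) and \eqref{param}, $y_{ij}\lesssim1$ on $H$.

\begin{proposition}\label{support}
Assume \eqref{boot}. On the support of $F_{ij}$ over $\Omega$,
\[
|s-i|\le2,\qquad|q|\le3,\qquad|w|^2+\mu\lesssim\partial_\tau y_{ij}\le y_{ij}\lesssim1 .
\]
\end{proposition}

\begin{proof}
Follow a characteristic for as long as it stays in $\Omega$ and $|w|^2+\mu\le C_*$, where $C_*$ is to be chosen. By \eqref{vl} and \eqref{pw},
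\[
|\dot s|+\frac1{1+|q|}\Big|\frac{d|q|}{d\tau}\Big|+\big|\dot v-|w|^2-\mu\big|\le C(C_*)\frac{a^{1/2}}r .
\]
By \eqref{int}, the integral of the right side is $\lesssim C(C_*)\varepsilon$, which is small. This gives the bounds on $s$ and $q$, as well as $|q|\ge\frac14$ if $j\ge1$.

Since $0\le v\le3$, it also gives $\int(|w|^2+\mu)\,d\tau\le4$. If $j\ge1$, the integrand is comparable to $\partial_\tau y_{ij}$, so $y_{ij}\lesssim1$. If $j=0$, the same argument bounds the second term of $y_{i0}$, and the first is $\sigma^2U\lesssim\sigma^2/b\le1$. These constants do not depend on $C_*$, so a large $C_*$ closes the argument.
\end{proof}

Thus $F_{ij}$ vanishes on $\Omega$ after a time $\tau_{ij}$ with $y_{ij}(\tau_{ij})\lesssim1$. For $\tau\le\tau_{ij}$ we have $\sigma_j\nu\lesssim1$ and $\mu\lesssim1$. Hence the kernel in \eqref{Tt} is bounded with all derivatives as a function of $(G,\tau,q,s)$, uniformly in the cell.

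\section{Construction of the characteristic data}\label{sdata}

From now on $Z$ also includes $\partial_q$ and $\partial_s$ when it acts on $F_{ij}$.

\begin{proposition}\label{jets}
There are smooth $J=O(\delta)$ and $k^{(0)}=O(\delta)$, supported in $\{v\ge0,\ \tau\le\tau_\infty+1\}$, with $k^{(0)}|_H=0$ and with the following property. If $k$ has the same Taylor series at $H$ as $k^{(0)}$, and $F$ solves \eqref{vl} with data $F_0$, then \eqref{red} holds to infinite order at $H$. Moreover, on $H$,
\[
\Upsilon=0,\qquad|Z^{\le10}F_{ij}|\lesssim\sigma_j^{-2}a_{ij}.
\]
\end{proposition}

\begin{proof}
On $H$ we have $\lambda\simeq1$ and $\nu\simeq r_\infty^{-1}$. So $\Ric(g_1)=O(\delta)$ there, by Lemma \ref{approx}. Also $\tilde T|_H=O(\delta)$ by \eqref{Tt}, and it depends only on $G|_H$ and $F_0$.

\emph{The first derivative.} Let $G'=G_1+(\tau-\tau_\infty)k'$, where $k'$ is independent of $\tau$ and has only the components $k'_{4A}=\beta_A$ and $k'_{AB}=\vartheta_{AB}$. For $g'=\lambda G'$, the parameter $v$ is still affine on $H$. The null structure equations along $H$ for $\tr\chi$, the torsion and $\chib$ (see \cite{C,CP}) read
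\begin{align*}
\Ric(g')_{44}&=\Ric(g_1)_{44},\\
\Ric(g')_{4A}&=\Ric(g_1)_{4A}+\tfrac14\partial_v\beta_A+O(1)\beta,\\
\Ric(g')_{AB}&=\Ric(g_1)_{AB}+\tfrac12\partial_v\vartheta_{AB}+O(1)\vartheta+O(1)(\beta,\nabla\beta,\beta\otimes\beta).
\end{align*}
The first expression equals $\tilde T_{44}$ by \eqref{Phi}. Setting the other two equal to $\tilde T_{4A}$ and $\tilde T_{AB}$ gives linear ODEs in $v$, first for $\beta$ and then for $\vartheta$. Their solutions that vanish for $v\le0$ are $O(\delta)$.

The components of $\Ric(g')-\tilde T$ tangent to $H$ now vanish. So on $H$ this tensor equals $d\tau_{(\alpha}\xi_{\beta)}$ for a one-form $\xi=O(\delta)$, which we extend independently of $\tau$. Let $J$ be $(W+A)(g')-(\tau-\tau_\infty)\xi$, multiplied by a cutoff in $\tau-\tau_\infty$. Then $\Upsilon(g')=(\tau-\tau_\infty)\xi$ near $H$. Hence $g'$ satisfies both $\Upsilon=0$ and \eqref{red} on $H$. Since $G^{33}|_H=0$, these two statements depend only on $k|_H=0$ and $\partial_\tau k|_H=k'$.

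\emph{Higher derivatives.} Suppose that $\partial_\tau^{\le l}k|_H=O(\delta)$ has been determined for some $l\ge1$. Differentiating \eqref{vl} determines $\partial_\tau^{\le l}F_{ij}|_H$. Because $y_{ij}\lesssim1$ on $H$, the coefficients of $Y$ are $O(1)$, so these derivatives are $O(\sigma_j^{-2}a_{ij})$. Thus $\partial_\tau^l\tilde T|_H=O(\delta)$.

Apply $\partial_\tau^l$ to \eqref{wave} and use $G^{33}=G^{3A}=0$, $G^{34}=-\frac12$ on $H$. The result is the linear ODE
\[
\partial_v(\partial_\tau^{l+1}k)+O(1)\,\partial_\tau^{l+1}k=O(\delta),
\]
whose right side is already known. Its solution that vanishes for $v\le0$ is $O(\delta)$.

Each step uses a bounded number of tangential derivatives. So the uniform bounds hold up to order $11$ if $N$ is large, and the later Taylor coefficients are smooth. Borel's lemma provides $k^{(0)}$. In it we cut off the terms of order above $11$ so close to $H$ that they contribute at most $\delta$ to $Z^{\le11}k^{(0)}$.
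\end{proof}

We call $k$ \emph{admissible} if it satisfies \eqref{boot} and has the Taylor series of $k^{(0)}$ at $H$. The weight in $\|\cdot\|$ is comparable to $r_\infty^3$ near $H$, and
\begin{equation}\label{initial}
r_\infty^3\delta^2=a^2/r_\infty\le(ab^{-3/4})^2 .
\end{equation}
So $k^{(0)}$ is admissible if $A_0$ is large.

\section{Estimates for the Vlasov matter}

Write $\|\cdot\|_\tau$ for the $L^2$ norm at fixed $\tau$. It is taken in $(v,\theta)$ for spacetime quantities and in $(v,\theta,q,s)$ for $F_{ij}$.

\begin{proposition}\label{vlasov}
If $k$ is admissible, then $\|Z^{\le10}F_{ij}\|_\tau\lesssim\sigma_j^{-2}a_{ij}$ for all $\tau$. Consequently,
\begin{equation}\label{Test}
|Z^{\le6}\tilde T|\lesssim\frac a{r^2},\qquad\|Z^{\le10}\tilde T\|_\tau\lesssim\frac a{r^2}\big(1+\|Z^{\le10}k\|_\tau\big).
\end{equation}
\end{proposition}

\begin{proof}
Put
\[
\mathfrak n(\tau)=\|Z^{\le10}k\|_\tau+\|\partial_vZ^{\le10}k\|_\tau+\sigma^{-1}\|\nabla Z^{\le10}k\|_\tau .
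\]
The norm $\|k\|$ controls $\nu\nabla Z^{\le10}k$, so the last term costs a factor $\nu^{-1}$. By Cauchy--Schwarz, \eqref{int} and \eqref{param},
\begin{equation}\label{loop}
\int\mathfrak n\,d\tau\lesssim M\|U^{1/4}r^{-1}\|_{L^2(d\tau)}+\frac M\sigma\|U^{-1/4}r^{-1}\|_{L^2(d\tau)}\lesssim A_0\varepsilon^2+\frac{A_0}{C_0}\lesssim1 .
\end{equation}
This estimate is the reason for the choice of $b$.

We work for $\tau\le\tau_{ij}$ on the set $|q|\le3$, $|s-i|\le2$. When $G=\bar G$, the field $Y$ is
\[
\bar Y=(\sigma_j^2U|q|^2+\mu)\partial_v+2\sigma_jU\,q\cdot\nabla .
\]
Its coefficients and their derivatives are $\lesssim\partial_\tau y_{ij}$.

The function $\partial_v\hh$ and the coefficients of $Y-\bar Y$ are sums of products. One factor is a smooth function of $(G,\sigma_j\nu q,\mu,\nu,q)$, and the other is $G-\bar G$, $\partial_vG$ or $\sigma_j^{-1}\nabla G$. By \eqref{pw}, their derivatives of order at most $6$ are pointwise $\lesssim a^{1/2}/r$. Their derivatives of order at most $10$ are $\lesssim a^{1/2}/r+\mathfrak n$ in $L^2$, since at most one factor can contain more than $7$ derivatives of $k$.

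Commute \eqref{vl} with $Z^\alpha$, $|\alpha|\le10$. If more than $6$ derivatives fall on a coefficient, then at most $4$ fall on $F_{ij}$. We bound that factor by the embedding $H^4\subset L^\infty$ in the six variables $(v,\theta,q,s)$. The embedding is uniform because $F_{ij}$ vanishes for $v\le0$. The flux through the future boundary has a good sign, and the divergence of $Y$ is $\lesssim\partial_\tau y_{ij}+a^{1/2}/r$. Hence
\[
\frac d{d\tau}\|Z^{\le10}F_{ij}\|_\tau^2\lesssim\Big(\partial_\tau y_{ij}+\frac{a^{1/2}}r+\mathfrak n\Big)\|Z^{\le10}F_{ij}\|_\tau^2 .
\]
The bracket has bounded integral up to $\tau_{ij}$, by Proposition \ref{support}, \eqref{int} and \eqref{loop}. Gr\"onwall's inequality and Proposition \ref{jets} give the first claim. For \eqref{Test}, differentiate \eqref{Tt}, use $d\ell=\sigma_j^2dq$, and sum over the cells.
\end{proof}

\begin{proposition}\label{free}
Let $k$ be admissible. For $r\ge a/K$ and $0\le v\le\frac32$,
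\[
\Big|r^2\tilde T_{44}-\int F_0\big(v-\dd(r,\ell,s),\theta,\ell,s\big)\,d\ell\,ds\Big|\le C(\mathcal I,K)\,a^{1/2}\log a .
\]
\end{proposition}

\begin{proof}
For $\tau\le\tau_{ij}$ we have $\sigma_jU\lesssim\nu$. So the previous proof gives
\[
\big|\big(\partial_\tau+(U|\ell|^2+\mu)\partial_v\big)F_{ij}\big|\lesssim\big(\nu+a^{1/2}/r\big)\sigma_j^{-2}a_{ij}.
\]
The left side is supported in $|q|\le3$, $|s-i|\le2$. Now $\int_{\tau_\infty}^\tau(U|\ell|^2+\mu)\,d\tau'=\dd(r,\ell,s)$, and
\[
\int_{\tau_\infty}^\tau\big(\nu+a^{1/2}/r\big)\,d\tau'\lesssim r^{-1/2}+a^{1/2}\big(r^{-1}+R^{-1}\log R\big)\le C(K)\,a^{-1/2}\log a .
\]
Integrate at fixed $(\theta,\ell,s)$, then integrate over $(\ell,s)$ and sum over the cells. Finally, the kernel of $\tilde T_{44}$ in \eqref{Tt} differs from $1$ by $\lesssim a^{1/2}/r$.
\end{proof}

\section{Energy estimates: completion of the proof of semi-global existence}

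\begin{proposition}\label{energy}
Let $k$ be admissible and $G=G_1+k$. If a smooth $\tilde k$ vanishes for $v\le0$ and has the Taylor series of $k^{(0)}$ at $H$, then
\[
\|\tilde k\|\lesssim ab^{-3/4}+\|rU^{-1/4}Z^{\le10}P_G\tilde k\|_{L^2(\Omega)}.
\]
\end{proposition}

\begin{proof}
Let $\phi=Z^\alpha\tilde k$ with $|\alpha|\le10$, and let $\mathfrak w=r^2U^{-1/2}e^{-\kappa v}$, with $\kappa$ a large constant. Then $\partial_\tau\log\mathfrak w=-2z-\frac12$ and $\partial_\tau\nu^2=\nu^2$. For $G=\bar G$,
\[
-(G^{\alpha\beta}E_\alpha E_\beta+z\partial_v)\phi=\partial_\tau\partial_v\phi-\nu^2\Delta\phi-z\partial_v\phi .
\]
Multiply by $\mathfrak w(\partial_\tau\phi+\partial_v\phi)$ and integrate by parts. The terms $z|\partial_v\phi|^2$ cancel, and the bulk integrand is
\begin{equation}\label{bulk}
\mathfrak w\Big[\tfrac14|\partial_v\phi|^2+\tfrac\kappa2|\partial_\tau\phi|^2+\big(\tfrac\kappa2+z-\tfrac14\big)|\nu\nabla\phi|^2-z\,\partial_v\phi\cdot\partial_\tau\phi\Big].
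\end{equation}
Since $\phi=0$ at $v=0$, we also have $\int e^{-\kappa v}|\phi|^2dv\le4\kappa^{-2}\int e^{-\kappa v}|\partial_v\phi|^2dv$.

The commutator of $Z^\alpha$ with $P_{\bar G}$ is a sum of operators of type $\mathcal L$ applied to $Z^\beta\tilde k$, $|\beta|\le|\alpha|$. Indeed, the terms $\partial_vZ^\beta\tilde k$ and $\nu^2\Delta Z^\beta\tilde k$ arise only with $|\beta|<|\alpha|$. After summing over $\alpha$, these terms and $\mathcal L\phi$ contribute at most
\[
C\mathfrak w\,\big(|\partial_\tau\phi|+|\nu\nabla\phi|+|\phi|\big)\big(|\partial_v\phi|+|\partial_\tau\phi|\big),
\]
where $\phi$ now stands for all $Z^{\le10}\tilde k$. We fix $\kappa$ so large that the integral of \eqref{bulk} absorbs them and still bounds $c\|\tilde k\|^2$ for some $c>0$.

Replacing $\bar G$ by $G$ changes the bulk term by $O(\varepsilon)\|\tilde k\|^2$, by \eqref{pw}. It also produces the commutators $Z^\beta(G-\bar G)\,E^2Z^{\alpha-\beta}\tilde k$ with $|\beta|\ge1$. For $|\beta|\le7$, and for the part $G_1-\bar G$, the first factor is $\lesssim\varepsilon$. Otherwise the second factor is pointwise $\lesssim\|\tilde k\|U^{1/4}/r$, and the weighted norm of the product is $\lesssim\|\tilde k\|\sup\rho\lesssim\varepsilon\|\tilde k\|$. All these terms are absorbed.

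The multiplier $\partial_\tau+\partial_v$ is future timelike, so the flux through the spacelike future boundary has a good sign. The flux through $H$ is bounded by \eqref{initial}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
\emph{Step 1: the iteration.} Given an admissible $k$, solve \eqref{vl} and form $\mathcal N$ and $\mathcal S$. By Proposition \ref{jets}, $\mathcal N+\mathcal S-P_Gk$ vanishes to infinite order at $H$ and for $v\le0$. Extend it by zero across $H$, extend $G$ smoothly, and take the retarded solution of the linear wave equation. Since $H$ and $\{v=0\}$ are null, this yields a smooth $\tilde k$ with $P_G\tilde k=\mathcal N+\mathcal S$, such that $\tilde k-k$ vanishes to infinite order at $H$ and for $v\le0$.

In each term of $Z^{\le10}\mathcal N$, one of the two small factors is pointwise $\lesssim\varepsilon$. Lemma \ref{approx}, \eqref{Test}, \eqref{initial} and \eqref{int} then give
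\[
\|rU^{-1/4}Z^{\le10}(\mathcal N+\mathcal S)\|_{L^2(\Omega)}\lesssim\varepsilon M+ab^{-3/4}+a^{1/2}b^{-1/4}.
\]
Since $b\le a$, Proposition \ref{energy} yields $\|\tilde k\|\le Cab^{-3/4}+C\varepsilon M$, with $C$ independent of $A_0$ and $C_0$. For $A_0\ge2C$ and $C_0$ large, $\tilde k$ is admissible. Starting from $k^{(0)}$, we obtain a sequence $k^{(l)}$ of admissible tensors.

\emph{Step 2: convergence.} This is the usual argument of the local theory \cite{CB,Re}, and its constants may depend on the data. Let $d_l(t)$ be the energy of $k^{(l+1)}-k^{(l)}$ on the spacelike slice $\tau+v=t$. The differences of consecutive iterates solve linear equations with bounded coefficients and zero data. The $L^2$ estimate for \eqref{vl} and the standard energy estimate give $d_{l+1}(t)\le C\int^td_l$. So the sequence converges in $H^1(\Omega)$.

In the equations differentiated more than $10$ times, the highest derivatives appear linearly, with coefficients controlled by lower norms. Gr\"onwall's inequality and induction on the order bound the iterates in every Sobolev space. The constants are uniform in the cell, and the sums over cells converge by (ii). The limit is a smooth admissible solution of \eqref{vl} and \eqref{red}.

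\emph{Step 3: the gauge condition.} The Vlasov equation implies $\operatorname{div}T=0$. Together with the Bianchi identity, this turns \eqref{red} into a homogeneous linear wave equation for $\Upsilon$. We have $\Upsilon=0$ for $v\le0$ and on the null hypersurface $H$, and the energy flux through $H$ contains only tangential derivatives. Hence $\Upsilon=0$, and \eqref{EV} holds. Uniqueness up to isometry is the standard geometric uniqueness for the characteristic problem \cite{Re,CP}.

\emph{Step 4: the double null foliation.} Solve the eikonal equation for $\tau'$, with $\tau'=\tau$ on $v=0$, as a Hamilton--Jacobi equation with time $v$. Solve it for $\ub$, with $\ub=v$ on $H$, with time $\tau$. For $g_1$ the solutions are $\tau$ and $v$. Their characteristics are coordinate lines, along which the linearized characteristic systems have coefficients $\lesssim\nu^2$.

The Hamiltonians of $g$ and $g_1$ differ by $\lesssim\rho$ in $C^7$. The first problem runs for bounded time. In the second, $\int\nu^2d\tau\lesssim1$ and $\int^\tau\rho\,d\tau'\lesssim\rho$. So the flows differ from those of $g_1$ by $\lesssim\rho$ in $C^6$, and their projections are diffeomorphisms. Hence $\tau'$ and $\ub$ are smooth on $\{0\le v\le\frac32,\ bU\le2\}$, and $\tau'-\tau$, $\ub-v$ are $\lesssim\rho$ in $C^6$. Also $\tau'=\tau_\infty$ on $H$, because $H$ is null.

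Define $u$ by $e^{\tau'}=|u|^{-1}-R^{-1}$, $u<0$, and transport $\theta$ along the outgoing generators. This moves $\theta$ by $\lesssim\nu\rho$. So $|Z^{\le5}(G-G_1)|\lesssim\rho$ holds in the new coordinates as well, and $\mathcal D\subset\Omega$. The past of $\mathcal D$ meets $H$ only in $v\le1$. Thus $f\ge0$ on $\mathcal D$, and the extension of the data is irrelevant there.

Since $\lambda\ge\frac12$, derivatives in the unboosted frame are bounded by $E$-derivatives. The lapse, the shift and the metric of the spheres therefore differ from those of $\bar g$ by $\lesssim a^{1/2}/|u|$, in the unboosted frame and with two derivatives. This bounds the Ricci coefficients and the curvature.

Finally, $|\chi|^2+T_{44}\lesssim a/u^2$ by \eqref{Test}. The Raychaudhuri equation and the bound on $G-G_1$ give
\begin{equation}\label{exp}
\tr\chi\ge\frac2{|u|}-\frac{C_1a}{u^2},\qquad|\lambda\tr\chib+2z|\lesssim\rho+\frac1r,
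\end{equation}
with $C_1=C_1(\mathcal I)$. We enlarge $C_1$ so that $\F\le C_1a$, and we take $C_0\ge16C_1$. In particular $\tr\chi>0$ on $H$.
\end{proof}

\section{Dynamical formation of a trapped surface}

In this section the constants also depend on $K$, and $O(\cdot)$ is a pointwise bound. We work in the original coordinates, on
\[
\mathcal R=\{a/2K\le r\le4C_1a,\ 0\le v\le\tfrac32\}\subset\Omega .
\]
There $z\ge\frac12$, $\lambda\simeq a$ and $\nu\simeq a^{-1/2}$. Since $b\ge a^{1/2}$, also $\rho\lesssim a^{-5/8}$. By \eqref{exp}, $\tr\chib<0$ on $\mathcal R\cap\mathcal D$.

\subsection{The expansion of a deformed cone}

\begin{proposition}\label{cone}
Let $\varphi$ be smooth with $\|\nabla\varphi\|_{C^4}\le K_1$, and let $a$ be large. There is an optical function $\omega_\varphi$ near $\mathcal R$, depending continuously on $\varphi$, with $\omega_\varphi=\log r-\varphi$ on $v=0$ and
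\begin{equation}\label{om}
|Z^{\le2}(\omega_\varphi-\log r+\varphi)|\lesssim a^{-5/8}.
\end{equation}
On the generator that starts at $(r_0,0,\theta_0)$, let $\tr\chi$ be the expansion with respect to $L=2r_0\operatorname{grad}\omega_\varphi$. Then, on $\mathcal R\cap\mathcal D$,
\begin{equation}\label{key}
\frac{r_0}2\tr\chi\ge1-\Delta\varphi(\theta_0)-\frac{\F(r_0,\theta_0)}{2r_0}-O(a^{-1/8}),
\end{equation}
and on $\Hb_1$ the two sides agree up to $O(a^{-1/8})$. The constants depend on $\mathcal I$, $K$ and $K_1$.
\end{proposition}

\begin{proof}
Write the eikonal equation as $\partial_v\omega=\mathcal H(\tau,v,\theta,\partial_\tau\omega,\nabla\omega)$. For bounded $\nabla\omega$ and $\partial_\tau\omega$ near $-z$, the function $\mathcal H$ is $\lesssim\rho+\nu^2$ in $C^7$. The method of characteristics gives $\omega=\omega_\varphi$ and \eqref{om}. It also shows that $\log r$ and $\theta$ change by $O(a^{-5/8})$ along a generator.

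At $v=0$ the metric is Minkowskian, and the eikonal equation gives $\partial_v\omega=-|\nabla\varphi|^2/r$. With $u=-r$ we have $\Box=-\partial_u\partial_v+r^{-1}(\partial_v-\partial_u)+r^{-2}\Delta$ there. So $\Box\omega=(1-\Delta\varphi)/r^2$, that is,
\[
\tr\chi|_{v=0}=\frac2{r_0}(1-\Delta\varphi).
\]

By \eqref{om}, we have $E_3\omega=-z+O(a^{-5/8})$, $E_4\omega=O(a^{-5/8})$ and $E_A\omega=O(a^{-1/2})$. Hence
\[
L=\big(1+O(a^{-5/8})\big)E_4+O(a^{-1/2})(E_3,E_A),
\]
and the sections $\{\omega,v=\text{const}\}$ are spanned by vectors $E_A+O(a^{-1/2})E_3$. The connection coefficients satisfy
\[
\Gamma^3_{AB}=\frac{\partial_v\psi_{AB}}{4r}+O(a^{-5/8}),\qquad\Gamma^3_{3A}=O(a^{-5/8}),\qquad\Gamma^C_{AB}=O(a^{-1/2}),
\]
and all others are $O(1)$. Therefore
\[
\D^2_{AB}\omega=\frac{z\,\partial_v\psi_{AB}}{4r}+O(a^{-5/8}),\qquad\D^2_{3A}\omega=O(a^{-1/2}),\qquad\D^2_{33}\omega=O(1).
\]
Multiplying by $2r_0/\lambda$, we find $\chi=\partial_v\psi/(2r_0)+O(a^{-5/8})$ in an orthonormal frame.

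By \eqref{Test}, $\Ric(L,L)=\tilde T_{44}(r_0,v,\theta_0)+O(a^{-3/2})$. The Raychaudhuri equation $L\tr\chi=-|\chi|^2-\Ric(L,L)$ and Proposition \ref{free} now give
\[
\frac{d\tr\chi}{dv}=-\frac1{r_0^2}\Big[\frac14|\partial_v\psi|^2(v,\theta_0)+\int F_0\big(v-\dd(r_0,\ell,s),\theta_0,\ell,s\big)\,d\ell\,ds\Big]+O(a^{-9/8}).
\]
The bracket is $O(a)$. It is nonnegative for $v\le1$, and its integral over $[0,1]$ is $\F(r_0,\theta_0)$. We have $v\le1+O(a^{-5/8})$ on $\mathcal D$ and $v=1+O(a^{-5/8})$ on $\Hb_1$. Both claims follow by integration.
\end{proof}

We also need the following standard comparison.

\begin{lemma}\label{touch}
Let $S$ be a closed trapped surface, and let $\omega$ be an optical function near $S$ with future-directed gradient. At a maximum of $\omega|_S$, the level set of $\omega$ has negative expansion.
\end{lemma}

\begin{proof}
At the maximum, $L=\operatorname{grad}\omega$ is a future null normal of $S$. Since $\D^2\omega(L,\cdot)=0$, the trace of $\D^2\omega$ over $TS$ equals $\Box\omega$, which is the expansion of the level set. If $\theta_L$ denotes the expansion of $S$, then $0\ge\Delta_S\omega=\Box\omega-\theta_L$. So $\Box\omega\le\theta_L<0$.
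\end{proof}

\subsection{A family of barriers}

Let $0\le\zeta\le1$ be a smooth function of $r/a$ that equals $1$ for $r\ge a/2K$ and $0$ for $r\le a/4K$. For $t\le\varphi_0:=\log(2C_1a)$, put
\[
\Theta(t,\theta)=\tfrac12\zeta\,e^{-t}\F(e^t,\theta),\qquad\text{with $\zeta$ evaluated at }r=e^t .
\]
The matter term in \eqref{F} is the integral over $(\ell,s)$ of $\int_{-\infty}^{1-\dd}F_0\,dv$. Where $\dd\le1$ and $r\le r_\infty/2$, all the derivatives $(r\partial_r)^l\dd$ are bounded. So $\Theta$ is smooth, and it is bounded in $C^6$ uniformly in $a$.

Fix a constant $A_1\ge1+\sup|\partial_t\Theta|$. For $|c|\le\frac12$, define
\[
\mathcal P[\varphi]=\Delta\varphi-1+\Theta(\varphi,\theta)-c,\qquad(A_1-\Delta)\varphi_{l+1}=A_1\varphi_l+\Theta(\varphi_l,\theta)-1-c .
\]

\begin{lemma}\label{barrier}
The sequence $\varphi_l$ is nonincreasing. Every $\varphi$ on the polygonal path $\varphi_0,\varphi_1,\dots$ satisfies $\mathcal P[\varphi]\le0$ and $\|\nabla\varphi\|_{C^4}\le K_1$, with $K_1$ independent of $a$ and $c$. Either $\varphi_l\to-\infty$ uniformly, or $\varphi_l$ converges to a smooth solution of $\mathcal P[\varphi]=0$ with the same bound. If $\varphi_-\le\varphi_0$ and $\mathcal P[\varphi_-]\ge0$, then $\varphi_l\ge\varphi_-$ for all $l$.
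\end{lemma}

\begin{proof}
Since $\Theta(\varphi_0,\cdot)\le\frac14$, we have $\mathcal P[\varphi_0]\le0$. Suppose $\mathcal P[\varphi_l]\le0$, and let $d=\varphi_{l+1}-\varphi_l$. Then $(A_1-\Delta)d=\mathcal P[\varphi_l]$, so $d\le0$. For $0\le t\le1$,
\[
\mathcal P[\varphi_l+td]=(1-t)\mathcal P[\varphi_l]+tA_1d+\Theta(\varphi_l+td,\cdot)-\Theta(\varphi_l,\cdot)\le0 .
\]

Let $\varphi_l^\circ$ be the part of $\varphi_l$ with mean zero. The first nonzero eigenvalue of $-\Delta$ is $2$, so
\[
\|\varphi_{l+1}^\circ\|_{L^2}\le\frac{A_1\|\varphi_l^\circ\|_{L^2}+C}{A_1+2}.
\]
Thus $\varphi_l^\circ$ is bounded in $L^2$. Elliptic estimates for the recursion bound it successively in $H^2$, $C^{1,1/2}$, $C^{3,1/2}$ and $C^{5,1/2}$. This gives $K_1$ and, by monotonicity, the alternative. The last claim follows by induction from the maximum principle, because $t\mapsto A_1t+\Theta(t,\theta)$ is increasing.
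\end{proof}

Fix $\eta=C_Ka^{-1/8}\le\frac12$ larger than the error in Proposition \ref{cone} for this $K_1$.

\begin{proof}[Proof of Theorem \ref{main}(b)]
Let $\varphi_-$ be the given function. At its maximum $\Delta\varphi_-\le0$, so $2e^{\varphi_-}\le\F\le C_1a$ there. Hence $\varphi_-\le\varphi_0$. Lemma \ref{barrier} with $c=\eta$ gives a smooth $\varphi$ with $\varphi_-\le\varphi\le\varphi_0$, $\Q[\varphi]=\eta$ and $\|\nabla\varphi\|_{C^4}\le K_1$.

By \eqref{om}, $S=\{\omega_\varphi=0\}\cap\Hb_1$ is a smooth section of $\Hb_1$, contained in $\mathcal R\cap\mathcal D\cap\{|u|\ge a/2K\}$. The generators through $S$ have $r_0=e^{\varphi(\theta_0)}$. By Proposition \ref{cone}, the outgoing expansion of $S$ satisfies
\[
\tfrac12r_0\tr\chi=-\eta+O(a^{-1/8})<0 .
\]
The other expansion of $S$ is that of $\Hb_1$, namely $\tr\chib<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(c)]
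Let $S\subset\mathcal D\cap\{|u|\ge a/K\}$ be closed and trapped. Lemma \ref{touch} with $\omega=-u$, together with \eqref{exp}, shows that $|u|\le C_1a$ on $S$. So $S\subset\mathcal R$ and $\max_S\omega_{\varphi_0}<0$. Apply Lemma \ref{barrier} with $c=-\eta$.

Suppose that $\varphi_l\to-\infty$. By \eqref{om}, $\max_S\omega_{\varphi_l}>0$ for large $l$. Hence $\max_S\omega_\varphi=0$ for some $\varphi$ on the polygonal path. The generator through a maximum point has $r_0=e^{\varphi(\theta_0)}\ge a/2K$, so $\zeta=1$ there and $\Q[\varphi](\theta_0)\le-\eta$. By \eqref{key}, its expansion is positive. This contradicts Lemma \ref{touch}.

So $\varphi_l$ converges to a smooth $\varphi\le\varphi_0$ with $\Delta\varphi-1+\Theta(\varphi,\cdot)=-\eta$. Since $\F\ge0$, this gives $\Q[\varphi]\ge-\eta$. At the maximum of $\varphi$ we have $\Theta>0$, so $\max e^\varphi\ge a/4K$. As $|\nabla\varphi|\le K_1$, it follows that $e^\varphi\ge a/C_K$, after enlarging $C_K$.
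\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
\emph{Part 1.} Let $c_1>0$ be a constant to be fixed, let $\F_1=\F(c_1a,\cdot)$, and let $\bar\F_1$ be its average. On $\supp F_0$ we have $\dd(c_1a,\ell,s)\le c/c_1+c$. So $\F(r_\infty,\cdot)-\F_1\lesssim(c/c_1+c)a$. For $c$ small in terms of $c_1$ and $\mathcal I$, this gives $\bar\F_1\ge a/2\mathcal I$. Solve
\[
\Delta\varphi=2(1-\F_1/\bar\F_1),\qquad\min\varphi=\log(c_1a).
\]
Since $0\le\F_1/\bar\F_1\le2\mathcal IC_1$, the oscillation of $\varphi$ is at most a constant $C_2(\mathcal I)$ that does not depend on $c_1$. Take $c_1=e^{-C_2}/8\mathcal I$. As $\F$ is nondecreasing in $r$,
\[
\Q[\varphi]\ge1-\frac{2\F_1}{\bar\F_1}+\frac{\F_1}{2c_1ae^{C_2}}\ge1 .
\]
Now apply (b) with $K=1/c_1$.

\emph{Part 2.} Take $C=2C_1$. For $r\le C_1a$ we have $\dd\ge1$ on $\supp F_0$, so $\F(r,\cdot)=0$. For larger $r$ we have $\F/2r\le\frac12$. Hence $\Q[\varphi]\le-\frac12$ at the maximum of any $\varphi$, and (c) applies.

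\emph{Part 3.} Use (b) with $\varphi=\log r$, and evaluate the inequality in (c) at the maximum of $\varphi$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{An} X. An, \textit{A scale-critical trapped surface formation criterion: a new proof via signature for decay rates}, Ann. PDE 8 (2022).
\bibitem{AnHan} X. An, Q. Han, \textit{Anisotropic dynamical horizons arising in gravitational collapse}, arXiv:2010.12524.
\bibitem{AnHe} X. An, T. He, \textit{Dynamics of apparent horizon and a null comparison principle}, arXiv:2312.15666.
\bibitem{AL} X. An, J. Luk, \textit{Trapped surfaces in vacuum arising dynamically from mild incoming radiation}, Adv. Theor. Math. Phys. 21 (2017), 1--120.
\bibitem{AKR} H. Andr\'easson, M. Kunze, G. Rein, \textit{The formation of black holes in spherically symmetric gravitational collapse}, Math. Ann. 350 (2011), 683--705.
\bibitem{AMY} N. Athanasiou, P. Mondal, S.-T. Yau, \textit{Semi-global existence and trapped surface formation for the Einstein--Vlasov system}, arXiv:2510.12429; also titled \textit{The Einstein--Vlasov system in a large data regime}.
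\bibitem{Ca} N. T. Carruth, \textit{Trapped surface formation via radial boosts}, arXiv:2608.11706.
\bibitem{CB} Y. Choquet-Bruhat, \textit{Probl\`eme de Cauchy pour le syst\`eme int\'egro-diff\'erentiel d'Einstein--Liouville}, Ann. Inst. Fourier 21 (1971), 181--201.
\bibitem{C} D. Christodoulou, \textit{The formation of black holes in general relativity}, European Mathematical Society, 2009.
\bibitem{CP} P. T. Chru\'sciel, T.-T. Paetz, \textit{The many ways of the characteristic Cauchy problem}, Class. Quantum Grav. 29 (2012), 145006.
\bibitem{H} P. Hintz, \textit{Exterior stability of Minkowski space in generalized harmonic gauge}, arXiv:2302.13804.
\bibitem{HV} P. Hintz, A. Vasy, \textit{Stability of Minkowski space and polyhomogeneity of the metric}, arXiv:1711.00195.
\bibitem{KLR} S. Klainerman, J. Luk, I. Rodnianski, \textit{A fully anisotropic mechanism for formation of trapped surfaces in vacuum}, Invent. Math. 198 (2014), 1--26.
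\bibitem{KR} S. Klainerman, I. Rodnianski, \textit{On the formation of trapped surfaces}, Acta Math. 208 (2012), 211--333.
\bibitem{P} R. Penrose, \textit{Gravitational collapse and space-time singularities}, Phys. Rev. Lett. 14 (1965), 57--59.
\bibitem{Re} A. D. Rendall, \textit{Reduction of the characteristic initial value problem to the Cauchy problem and its applications to the Einstein equations}, Proc. Roy. Soc. London A 427 (1990), 221--239.
\bibitem{RS} H. Roesch, J. Scheuer, \textit{Mean curvature flow in null hypersurfaces and the detection of MOTS}, arXiv:2103.16402.
\bibitem{Se} R. T. Seeley, \textit{Extension of $C^\infty$ functions defined in a half space}, Proc. Amer. Math. Soc. 15 (1964), 625--626.
\bibitem{SSW} D. Shen, Y. Song, J. Wan, \textit{Weak null singularities for the Einstein--Vlasov system}, arXiv:2611.15318.
\bibitem{SIY} T. Shiromizu, K. Izumi, D. Yoshida, \textit{A simple flux criterion for trapped surface formation by short pulses of gravitational radiation and matter}, arXiv:2611.02569.
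\bibitem{T} M. Taylor, \textit{The global nonlinear stability of Minkowski space for the massless Einstein--Vlasov system}, Ann. PDE 3 (2017).
\end{thebibliography}

\end{document}
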